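# A short proof of the Jacobian property in T-convex fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** García Ramírez proved that definable functions of several variables in a power bounded $T$-convex field have the Jacobian property. We give a short proof, valid for every o-minimal theory $T$ of fields. To each point we attach the leading terms of the errors that violate the Jacobian inequality at that point. By the mean value theorem there are finitely many. If two points with the same data violated the inequality, adding errors would produce infinitely many.

## 1. Introduction

### Setting

Let $R$ be an o-minimal expansion of a real closed field, with language $L$ and theory $T$. Let $O$ be a proper convex subring, with maximal ideal $\mathfrak m$ and valuation $v$. It is *$T$-convex* if $h(O)\subseteq O$ for every continuous $h:R\to R$ definable in $R$ without parameters.

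Put $\mathrm{RV}=R^\times/(1+\mathfrak m)\cup\{0\}$. The natural map $\operatorname{rv}:R\to\mathrm{RV}$ is applied to tuples coordinatewise. Its fibres are convex, so $\mathrm{RV}$ is linearly ordered. For $a\in R^n$ write $|a|=\max_i|a_i|\in R$, using the absolute value of the ordered field, and $v(a)=\min_i v(a_i)$. We have $\mathbb Q\subseteq O$, and for $a,b\in R$,

$$
\operatorname{rv}(a)=\operatorname{rv}(b)\iff a-b\in\mathfrak m b,
\qquad
a\notin\mathfrak m b\iff a\ne0\text{ and }b\in Oa. \tag{1}
$$

"$L$-definable" means definable with parameters in the o-minimal structure $R$, and "$L(A_0)$-definable" restricts the parameters to $A_0$. "Definable" and "$A$-definable" refer to the valued field $(R,O)$ together with the imaginary sorts $\mathrm{RV}^{\mathrm{eq}}$ coming from $\mathrm{RV}$. A definable subset of $R^n$ has dimension $n$ exactly when it has nonempty interior.

**Theorem 1 (Jacobian property).** *Let $O$ be $T$-convex, let $A\subseteq R\cup\mathrm{RV}^{\mathrm{eq}}$, and let $f:X\to R$ be $A$-definable, with $X\subseteq R^n$. There is an $A$-definable map $\chi:X\to\mathrm{RV}^q$, for some $q$, with the following property. On each $n$-dimensional fibre $F$ of $\chi$, either $f$ is constant, or there is $z\in R^n\setminus\{0\}$ such that*

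$$
v\big(f(x)-f(x')-\langle z,x-x'\rangle\big)>v(z)+v(x-x')
\quad\text{for all distinct }x,x'\in F. \tag{J}
$$

*Moreover, each such $F$ is open, $f$ is $C^1$ on $F$, and $\operatorname{rv}\nabla f$ is constant on $F$.*

The alternative "$f$ is constant" is part of Halupczok's definition of the Jacobian property [H]. It is omitted from the statements in [G] but used in the proof there. It is necessary: for constant $f$, (J) fails when $x-x'$ is parallel to an axis $i$ with $|z_i|=|z|$.

### Previous results

Halupczok [H] introduced the several-variable Jacobian property to construct t-stratifications, and proved it for henselian fields of equicharacteristic zero with analytic structure. Yin [Y] treated one-variable functions in power bounded $T$-convex fields.

For power bounded $T$, Theorem 1 without its last sentence is the main theorem of García Ramírez [G, Theorems 1.1 and 3.9]. His proof is an induction on $n$ through Halupczok's existence theorem for t-stratifications. The stratifications are refined until the relevant fibres can be parametrised by products of balls.

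The best result I know is due to Cluckers, Halupczok and Rideau-Kikuchi. They prove the Jacobian property in all 1-h-minimal fields of equicharacteristic zero [CHR, Theorem 5.4.10], and show that power bounded $T$-convex fields are 1-h-minimal [CHR, §6.3]. Their proof builds on the one-variable theory of such fields and on valued-field cell decomposition. Vermeulen [V] gives versions for finer leading term structures.

### What is new

Both earlier proofs control the shape of the fibres of $\chi$. Here $\chi$ is written down explicitly, and the shape of its fibres plays no role. The proof needs no induction on $n$, stratification, Lipschitz or valued-field cell decomposition, valuation inequality, or stable embeddedness of $\mathrm{RV}$.

It also does not need power boundedness. Theorem 1 therefore covers exponential theories, where it appears to be new. The argument uses the order and definable choice, so it does not reprove [CHR, Theorem 5.4.10] for general 1-h-minimal fields.

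Sections 2–4 contain the whole proof. Section 5 is a supplement which applies the same argument to Taylor approximation of any order.

### Tools

We use textbook o-minimality [D1, Chapters 3, 4, 6, 7]: $C^r$ cell decomposition, uniform finiteness, the fibre dimension formula, definable choice, the chain rule and the mean value theorem.

The only other input to Theorem 1 is the quantifier elimination of van den Dries and Lewenberg [DL, Theorem 3.10], in the following form. It is used only to pass from definable to $L$-definable functions.

**(QE)** *If $O$ is $T$-convex and $A_0\subseteq R$, every $A_0$-definable subset of $R^m$ is a Boolean combination of $L(A_0)$-definable sets and sets $h^{-1}(O)$, where $h:R^m\to R$ is $L(A_0)$-definable.*

## 2. A finiteness lemma

In this section and the next, $O$ need not be $T$-convex. The following lemma is a valuative relative of Yomdin's theorem on near-critical values [Yo]. Choosing a definable curve across the level sets is a familiar device; compare Kurdyka [K].

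**Lemma 2.** *Let $g:V\to R$ be an $L$-definable $C^1$ function on an open set $V\subseteq R^n$, let $w\in R_{\ge0}$, and put*

$$
Y=\{u\in V:\ |\nabla g(u)|\in\mathfrak m w,\ \ w|u|\in O\,g(u)\}.
$$

*Then $\operatorname{rv}(g(Y))$ is finite. If $g$ varies in an $L$-definable family, its size is bounded independently of $g$ and $w$.*

*Proof.* For $\varepsilon,c\in R_{\ge0}$ consider the $L$-definable set

$$
Y_{\varepsilon,c}=\{u\in V:\ |\nabla g(u)|\le\varepsilon w,\ \ w|u|\le c|g(u)|\}.
$$

Definable choice gives a map $\theta:g(Y_{\varepsilon,c})\to Y_{\varepsilon,c}$ with $g(\theta(t))=t$, which is $L$-definable uniformly in $g,w,\varepsilon,c$. Split its domain into points and open intervals so that, on each interval, $\theta$ is $C^1$ and $|\theta'|=|\theta_i'|$ for a fixed index $i$. By cell decomposition and uniform finiteness, the number of pieces can be bounded by some $N$ independent of $g,w,\varepsilon,c$.

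On such an interval, differentiating $g(\theta(t))=t$ gives

$$
1=\langle\nabla g(\theta),\theta'\rangle\le n\varepsilon w\,|\theta_i'|.
$$

For $s,t$ in the interval with $|s|\le|t|$, the mean value theorem for $\theta_i$ then gives

$$
|s-t|\le n\varepsilon w\,|\theta_i(s)-\theta_i(t)|
\le n\varepsilon c\,(|s|+|t|)\le 2n\varepsilon c\,|t|.
$$

If $\varepsilon\in\mathfrak m$ and $c\in O$, it follows that $\operatorname{rv}(s)=\operatorname{rv}(t)$. So $\operatorname{rv}(g(Y_{\varepsilon,c}))$ has at most $N$ elements.

Every finite subset of $Y$ lies in a single $Y_{\varepsilon,c}$ with $\varepsilon\in\mathfrak m$ and $c\in O$. Hence $\operatorname{rv}(g(Y))$ also has at most $N$ elements. ∎

## 3. The set of errors

Let $f:U\to R$ be an $L$-definable $C^1$ function on an open set $U\subseteq R^n$. For $x,y\in U$ put

$$
E(x,y)=f(y)-f(x)-\langle\nabla f(x),y-x\rangle .
$$

Call $y$ *bad for $x$* if

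$$
\operatorname{rv}\nabla f(y)=\operatorname{rv}\nabla f(x)
\quad\text{and}\quad
E(x,y)\notin\mathfrak m\,|\nabla f(x)|\,|y-x|.
$$

Define

$$
S(x)=\{\operatorname{rv}E(x,y):\ y\text{ is bad for }x\}\subseteq\mathrm{RV}\setminus\{0\}.
$$

For example, let $f(x)=x$ for $x<0$ and $f(x)=x+1$ for $x>0$. The derivative does not detect the jump, but $S$ does. It equals $\{\operatorname{rv}(1)\}$ on $O_{<0}$, equals $\{\operatorname{rv}(-1)\}$ on $O_{>0}$, and is empty outside $O$.

**Proposition 3.**

*(a) The sets $S(x)$ are finite, of size bounded independently of $x$.*

*(b) If $\operatorname{rv}\nabla f(x)=\operatorname{rv}\nabla f(x')$ and $S(x)=S(x')$, then $E(x,x')\in\mathfrak m\,|\nabla f(x)|\,|x'-x|$.*

*Proof.* Write $w=|\nabla f(x)|$.

(a) Apply Lemma 2 to $g(u)=E(x,x+u)$, whose gradient is $\nabla f(x+u)-\nabla f(x)$. If $x+u$ is bad for $x$, then $u\in Y$ by (1). Thus $S(x)\subseteq\operatorname{rv}(g(Y))$.

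(b) The hypothesis on the gradients gives

$$
|\nabla f(x')-\nabla f(x)|\in\mathfrak m w,\qquad O\,|\nabla f(x')|=Ow.
$$

Suppose the conclusion fails, and put $d=E(x,x')$. Then $x'$ is bad for $x$. By (1), $d\neq0$ and $w|x'-x|\in Od$. We show that

$$
\operatorname{rv}(kd)\in S(x)\quad\text{for every integer }k\ge1.
$$

These elements are distinct because $\mathbb Q\subseteq O$, so this contradicts (a).

For $k=1$ the point $x'$ is a witness. Suppose $\operatorname{rv}(kd)\in S(x)=S(x')$. Choose $y$ bad for $x'$ with $E(x',y)\in kd+\mathfrak m d$. By (1), $w|y-x'|\in Od$. The triangle inequality then gives $w|y-x|\in Od$.

In the identity

$$
E(x,y)=E(x,x')+E(x',y)+\langle\nabla f(x')-\nabla f(x),\,y-x'\rangle,
$$

the last term lies in $\mathfrak m w|y-x'|\subseteq\mathfrak m d$. Therefore

$$
E(x,y)\in(k+1)d+\mathfrak m d .
$$

In particular $E(x,y)$ lies outside $\mathfrak m d$, which contains $\mathfrak m w|y-x|$. Also $\operatorname{rv}\nabla f(y)=\operatorname{rv}\nabla f(x')=\operatorname{rv}\nabla f(x)$. So $y$ is bad for $x$, and $\operatorname{rv}((k+1)d)\in S(x)$. ∎

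Both proofs allow $w=0$, so critical points need no separate treatment.

## 4. Proof of Theorem 1

Now let $O$ be $T$-convex. It remains to reduce to $L$-definable functions. This reduction is essentially known (see [D2, §2], and [Y] and [G, §2] for power bounded $T$). We prove it for arbitrary $T$ and imaginary parameters.

**Lemma 4.** *Let $f$ and $A$ be as in Theorem 1, and put $A_0=A\cap R$. There are $L(A_0)$-definable functions $f_1,\dots,f_m:R^n\to R$ such that $f(x)\in\{f_1(x),\dots,f_m(x)\}$ for all $x\in X$.*

*Proof.* First suppose $A=A_0$, and write the graph of $f$ as in (QE). Take an $L(A_0)$-definable cell decomposition of $R^{n+1}$, compatible with the $L(A_0)$-definable sets that occur, such that each function $h$ that occurs is continuous on each cell. Since $O$ is open and closed, the graph meets each cell in a relatively open set. A graph contains no vertical interval, so it misses every cell whose vertical fibres are intervals. The other cells are graphs of $L(A_0)$-definable functions. Extending these by $0$ gives the $f_j$.

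In general, $f$ is defined by a formula $\varphi(x,t,\operatorname{rv}(b))$, where $\varphi$ has parameters in $A_0$ and $b\in(R^\times)^p$ for some $p\ge1$. Let $G(u,x)$ be the unique $t$ satisfying $\varphi(x,t,\operatorname{rv}(u))$ if there is exactly one, and $0$ otherwise. The first case, applied to $G$, gives $L(A_0)$-definable functions $G_1,\dots,G_l$. Put

$$
Z(x)=\big\{t\in R:\ \{u\in R^p:G_j(u,x)=t\}\text{ has nonempty interior for some }j\big\}.
$$

This is an $L(A_0)$-definable family, and each $Z(x)$ is finite by the fibre dimension formula. By uniform finiteness, finitely many $L(A_0)$-definable functions $f_j$ list all elements of $Z(x)$: take the $j$-th smallest element, or $0$ if there is none.

For $x\in X$, the function $G(\cdot,x)$ equals $f(x)$ on the nonempty open set $\operatorname{rv}^{-1}(\operatorname{rv}(b))$. The finitely many $L$-definable sets $\{u:G_j(u,x)=f(x)\}$ cover this open set, so one of them has nonempty interior. Hence $f(x)\in Z(x)$. ∎

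**Proof of Theorem 1.** Take $f_1,\dots,f_m$ from Lemma 4. They are all $C^1$ on an open $L(A_0)$-definable set $U$ whose complement has empty interior. Let $E_j$ and $S_j$ be the objects attached to $f_j|_U$ in Section 3. By Proposition 3(a), we can encode $S_j(x)$ as a tuple of fixed length, by listing its elements in increasing order and padding with zeros.

For $x\in X\cap U$, let $j$ be least with $f(x)=f_j(x)$, and set

$$
\chi(x)=\big(\operatorname{rv}(j),\ \operatorname{rv}\nabla f_j(x),\ S_j(x)\big).
$$

On $X\setminus U$ let $\chi$ be the zero tuple. This map is $A$-definable, and its zero fibre has empty interior.

Let $F$ be any other nonempty fibre. The index $j$ is constant on $F$. Choose $x_0\in F$ and put $z=\nabla f_j(x_0)$. For $x,x'\in F$, Proposition 3(b) and the constancy of $\operatorname{rv}\nabla f_j$ on $F$ give

$$
f(x)-f(x')-\langle z,x-x'\rangle
=E_j(x',x)+\langle\nabla f_j(x')-z,\,x-x'\rangle
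\in\mathfrak m\,|z|\,|x-x'|.
$$

If $z=0$, this says that $f$ is constant on $F$. If $z\ne0$, it is (J).

For the last sentence of the theorem, append to $\chi$ a coordinate recording whether $x$ is interior to its fibre. The $n$-dimensional fibres are then the nonempty interiors of the fibres $F$ above, and on each of them $f=f_j$. ∎

**Remark.** Halupczok's existence theorem for t-stratifications [H, Theorem 4.12] assumes, besides the Jacobian property, stable embeddedness of $\mathrm{RV}$ and some one-variable conditions. For power bounded $T$ these are treated in [G, Theorem 3.1]. Theorem 1 shows that power boundedness is needed only for these other hypotheses.

## 5. Supplement: Taylor approximation of any order

This section is not needed for Theorem 1. Assume that $O$ is $T$-convex and $T$ is power bounded. We use one further published fact, an immediate consequence of Yin's quantifier elimination for $(R,\mathrm{RV})$ [Y, §2]; see also [CHR, Theorem 5.7.3].

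**(P)** *For every definable $W\subseteq R^n\times\mathrm{RV}^p$ there is a definable $\sigma:R^n\to\mathrm{RV}^q$ such that the set $W_x\subseteq\mathrm{RV}^p$ depends only on $\sigma(x)$.*

For a multi-index $\alpha$ put $\deg\alpha=\sum_i\alpha_i$. Given $f$ and $r\ge0$, let $P_x$ be the Taylor polynomial of $f$ of order $r$ at $x$, and put

$$
M_x(h)=\max_{\deg\alpha=r}|\partial^\alpha f(x)\,h^\alpha|.
$$

**Theorem 5.** *For every definable $f:R^n\to R$ and every $r\geq 0$ there is a definable $\chi:R^n\to\mathrm{RV}^q$ with the following property. Each $n$-dimensional fibre $F$ is open, $f$ is $C^r$ on $F$, each $\operatorname{rv}\partial^\alpha f$ with $\deg\alpha\le r$ is constant on $F$, and*

$$
f(y)-P_x(y)\in\mathfrak m\,M_x(y-x)\qquad\text{for all }x,y\in F. \tag{2}
$$

Moving the degree $r$ terms to the right gives, for these fields, Goal Statement 2.4 of Cluckers's survey [C]. The general 1-h-minimal case is reported there as work in progress.

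*Proof.* As in Section 4, it suffices to treat an $L$-definable $C^r$ function on an open set $U$, and to obtain (2) on every fibre. The functions $\operatorname{rv}\partial^\alpha f$ can then be appended to $\chi$.

We use induction on $r$. For $r=0$ take $\chi=\operatorname{rv}\circ f$. For $r\ge1$, let $\psi$ be the tuple of maps obtained for the functions $\partial^\alpha f$ at order $r-\deg\alpha$, where $1\le\deg\alpha\le r$. Now write $E(x,y)=f(y)-P_x(y)$, and for $\rho\in R^n$ define

$$
\begin{aligned}
B(x,\rho)&=\{y\in U:\ \psi(y)=\psi(x),\ \ y_i-x_i\in O\rho_i\text{ for all }i\},\\
I(x,\rho)&=\mathfrak m\,M_x(\rho),\\
S(x,\rho)&=\{\operatorname{rv}E(x,y):\ y\in B(x,\rho),\ \ E(x,y)\notin I(x,\rho)\}.
\end{aligned}
$$

These sets depend only on $x$ and $\operatorname{rv}(\rho)$. Since $\partial_y^\alpha E(x,y)$ is the Taylor remainder of $\partial^\alpha f$ at order $r-\deg\alpha$, the choice of $\psi$ gives

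$$
\rho^\alpha\,\partial_y^\alpha E(x,y)\in I(x,\rho)
\qquad\text{for }y\in B(x,\rho),\ \ 1\le\deg\alpha\le r. \tag{3}
$$

Apply Lemma 2 to $g(u)=E\big(x,x+(\rho_1u_1,\dots,\rho_nu_n)\big)$ and $w=M_x(\rho)$. Every $y$ contributing to $S(x,\rho)$ corresponds to some $u\in O^n$, and this $u$ lies in $Y$ by (3) and (1). Hence $S(x,\rho)$ is finite.

By (P), there is a definable $\sigma$ such that $\sigma(x)$ determines $S(x,\rho)$ for every $\rho$. Put $\chi=(\psi,\sigma)$. Suppose $\chi(x)=\chi(x')$, and set $\rho=x'-x$ and $d=E(x,x')$. For this $\rho$, the points $x$ and $x'$ give the same sets $B$, $I$ and $S$. For $I$, this holds because $\psi$ includes $\operatorname{rv}\partial^\alpha f$ whenever $\deg\alpha=r$.

Expand the polynomial $P_{x'}-P_x$ about $x'$ and use (3). For all $y\in B$ this gives

$$
E(x,y)-E(x',y)
=\sum_{\deg\alpha\le r}\frac{(\partial_y^\alpha E)(x,x')}{\alpha!}\,(y-x')^\alpha
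\in d+I .
$$

Suppose $d\notin I$. Then $I\subseteq\mathfrak m d$ and $\operatorname{rv}(d)\in S$. By the last display, $\operatorname{rv}(kd)\in S$ implies $\operatorname{rv}((k+1)d)\in S$ for each $k\ge1$. This contradicts the finiteness of $S$. So $d\in I$, which is (2). ∎
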